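\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\five}{{\bf 5}}
\newcommand{\fivebar}{\bar{\bf 5}}
\newcommand{\ten}{{\bf 10}}

\begin{document}

\begin{center}
{\bf\Large Direct Mediation with the Smallest Messenger Index}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a calculable model of direct gauge mediation from the SU(4)
theory with five flavors, by identifying the unified SU(5) with one of
its two chiral flavor groups. An antibaryon breaks supersymmetry, three
mesons are the $\fivebar$ families, and the other two mesons are
messengers. The messenger index is two below the confinement scale and
one above it. The corresponding numbers are at least 21 and 11 in the
model of Kitano, Ooguri and Ookouchi, and at least 6 and 4 for any
vector-like embedding in the infrared-free range of SU($N_C$) theories.
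There is therefore no Landau pole below the unification scale, however
low the messenger mass. We establish the meta-stable vacuum analytically,
at one loop and to all orders in the $F$-term, and bound its life-time.
The gaugino masses can be as large, relative to the scalar masses, as in
minimal gauge mediation. We also show that neither value of the index can
be lowered within a broad class of models.
\end{abstract}

\section{Introduction}

In direct gauge mediation, the standard model gauge group is part of the
flavor symmetry of the strongly coupled theory that breaks
supersymmetry~\cite{early}. No separate messenger sector is then needed.
The price is that the charged fields come in many copies, and they tend to
drive the gauge couplings to a Landau pole below the unification scale.
Early models avoided the pole by making the messengers very
heavy~\cite{high}.

The meta-stable vacua of Intriligator, Seiberg and Shih (ISS)~\cite{ISS}
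made supersymmetric QCD available for this purpose. Kitano, Ooguri and
Ookouchi (KOO)~\cite{KOO} found a deformation that generates gaugino
masses at the leading order in supersymmetry breaking. Their model has at
least 21 pairs of $\five+\fivebar$ above the messenger mass, and they
avoid the Landau pole by taking this mass above $10^{13}$~GeV. They also
proposed a low-scale version. It relies on a conjectured vacuum at
$N_F=N_C$, whose existence is not under control~\cite{KSV}.

Much has been learned since. Leading-order gaugino masses require the
pseudo-moduli space to be unstable somewhere~\cite{KS}, and many models
use such uplifted vacua~\cite{GKK,Barnard,CT}. The Landau pole can be
postponed by making most of the charged fields heavy~\cite{XY,Barnard,CT}.
The most economical calculable model of this type known to us is that of
Curtin and Tsai~\cite{CT}. They embed SU(5) in the diagonal flavor group
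of the SU(4) theory with five flavors, and stabilize the vacuum with an
additional U(1) gauge sector and a tuning of parameters. The messenger
index is six just below the confinement scale, because there is an adjoint
meson, and four above it.

Another line of work makes some quarks and leptons composites of the
supersymmetry breaking sector~\cite{ALT,FK}. Behbahani, Craig and
Torroba~\cite{BCT} observed that chiral embeddings then reduce the amount
of extra matter. They classified Sp theories with composite $\ten$'s and
ISS vacua. The magnetic quarks alone contribute at least two to the index
in those theories, and further pairs come from mesons and spectators.

In this paper we use a chiral embedding in the SU(4) theory with five
flavors. The five mesons are then $\fivebar$'s, there is no adjoint, and
the antibaryons are neutral. We take three mesons to be the $\fivebar$
families. The coupling of the remaining mesons to the baryon and the
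antibaryons, which confinement itself generates, is the messenger
coupling. Loops of the same messengers stabilize the vacuum. The model has
the following properties.
\begin{itemize}
\item The messenger index is at most two below the confinement scale. It
is one from there up to the scale $M_*$ of the non-renormalizable
operators, which can lie at or above the unification scale.
\item There is a long-lived vacuum in an explicit open region of
parameters. No additional gauge interaction is needed.
\item The effective messenger number, which measures the ratio of gaugino
to scalar masses, can be as close as desired to its value in minimal gauge
mediation.
\end{itemize}
We also show that these values of the index are the lowest possible, under
assumptions stated in section~5.

Several ingredients are borrowed. The form of the messenger mass matrix is
that of KOO, and the use of chiral embeddings follows Ref.~\cite{BCT}.
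Breaking supersymmetry by an operator that becomes linear after
confinement goes back to Ref.~\cite{ISSh}. Baryon deformations of the ISS
model were used for other purposes in Refs.~\cite{ADJK,Barnard}. In the
limit of hierarchical messenger masses, the low energy physics resembles
that of Ref.~\cite{MN}, where the messengers are elementary and do not
belong to the strongly coupled sector.

Our approximations are those of Ref.~\cite{ISS}. We work at one loop in an
infrared-free Yukawa coupling and neglect terms suppressed by the
confinement scale. The inequalities below are derived within this
approximation, and the neglected terms are estimated by power counting.

\section{The deformed ISS model}

We first recall how the KOO model generates gaugino masses, and why its
messenger index is large.

\subsection{Gaugino masses}

Suppose that messengers in $\five+\fivebar$ have a mass matrix
${\cal M}(x)$ with singular values $m_n$, where $x$ has an $F$-component
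$F$. At the leading order in $F$ the soft masses are~\cite{CFS}
\begin{equation}
 m_{\lambda_i}=\frac{\alpha_i}{4\pi}\Lambda_G,\qquad
 m_f^2=2\sum_i C_i^f\Big(\frac{\alpha_i}{4\pi}\Big)^2\Lambda_S^2 ,
\end{equation}
where $C_i^f$ are quadratic Casimirs and
\begin{equation}
 \Lambda_G=|F\,\partial_x\log\det{\cal M}|,\qquad
 \Lambda_S^2=\frac12|F|^2\,\partial_x\partial_{\bar x}
 \sum_n(\log m_n^2)^2 .
 \label{eq:soft}
\end{equation}
The effective messenger number $N_{\rm eff}=\Lambda_G^2/\Lambda_S^2$ equals
one in minimal gauge mediation. Consider
\begin{equation}
 {\cal M}=\begin{pmatrix} x & a\\ b & c\end{pmatrix}.
 \label{eq:M}
\end{equation}
The ISS model has $a=b$ and $c=0$, so the determinant is constant and
$\Lambda_G=0$. The KOO deformation turns on $c$. In their notation,
$a=b=h\bar m$ and $c=hm_z$.

\subsection{The messenger index}

We define the messenger index $N(\mu_R)$ by writing the one-loop
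coefficient of the SU(3) beta function at the scale $\mu_R$ as $-3+N$.
Thus $N$ counts all charged matter beyond the minimal supersymmetric
standard model, in units of $\five+\fivebar$. For complete SU(5)
multiplets,
\begin{equation}
 \alpha_{\rm GUT}^{-1}\simeq 24.3-\frac{1}{2\pi}\int^{M_{\rm GUT}}
 N(\mu_R)\,d\log\mu_R ,\qquad M_{\rm GUT}\simeq2\times10^{16}~{\rm GeV}.
 \label{eq:run}
\end{equation}
In the calculable KOO model, $N=2N_F-N_C\geq21$ between the messenger mass
and the dynamical scale $\Lambda$, and $N=N_C\geq11$ above $\Lambda$.

Part of this is common to every vector-like embedding in the
infrared-free range $N_C<N_F<\frac32N_C$. The mesons contain an adjoint of
SU(5), which contributes five, and the dual quarks or baryons contribute at
least one. Hence $N\geq6$ just below $\Lambda$. Since $N_F\geq5$, we also
have $N\geq N_C\geq4$ above $\Lambda$. To do better we must change the
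embedding.

\section{Chiral embedding}

Consider the SU(4) gauge theory with five flavors, and gauge the SU(5)
that acts on the quarks but not on the antiquarks. The matter fields,
apart from the Higgs fields, are
\begin{center}
\begin{tabular}{c|ccccc}
 & $Q$ & $\bar Q^{1,\dots,5}$ & $S$ & $T_{1,2,3}$ & $Z_{2,\dots,5}$\\ \hline
SU(4) & ${\bf 4}$ & $\bar{\bf 4}$ & ${\bf 1}$ & ${\bf 1}$ & ${\bf 1}$\\
SU(5) & $\fivebar$ & ${\bf 1}$ & $\five$ & $\ten$ & ${\bf 1}$
\end{tabular}
\end{center}
The SU(5) anomaly is $-4+1+3=0$. Let $\bar{\cal B}_j$ be the antibaryon
made of the four antiquarks other than $\bar Q^j$. We take
\begin{equation}
 W=SQ\,(y_1\bar Q^1+y_2\bar Q^2)
 +\frac{1}{M_*^2}\Big(m_1\bar{\cal B}_1+m_2\bar{\cal B}_2
 +\sum_{k=2}^5Z_k\bar{\cal B}_k\Big)+\frac12M_sZ_2^2 .
 \label{eq:Wel}
\end{equation}
There is no linear term, so the classical theory has a supersymmetric
vacuum at the origin. A renormalizable origin of (\ref{eq:Wel}) is given in
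section~4.

The theory confines at a scale $\Lambda$ without breaking its flavor
symmetry~\cite{Seiberg}. The low energy fields and their SU(5)
representations are
\begin{equation}
 M^j\sim\frac{Q\bar Q^j}{\Lambda}\;(\fivebar),\qquad
 B\sim\frac{Q^4}{\Lambda^3}\;(\five),\qquad
 X_j\sim\frac{\bar{\cal B}_j}{\Lambda^3}\;({\bf 1}).
\end{equation}
Their K\"ahler potential is smooth at the origin, and we normalize them
canonically. The superpotential is
\begin{align}
 W={}&h\,X_jBM^j-\frac{h'}{\Lambda^2}\det M+S\,(bM^1+cM^2)\nonumber\\
 &+\mu_s\Big(m_1X_1+m_2X_2+\sum_{k=2}^5Z_kX_k\Big)+\frac12M_sZ_2^2 .
 \label{eq:W}
\end{align}
The first two terms are generated by confinement. Up to constants of order
one, $b=y_1\Lambda$, $c=y_2\Lambda$ and $\mu_s=\Lambda^3/M_*^2$. The coupling
$h$ decreases logarithmically in the infrared, so $h^2/16\pi^2$ is small at
scales well below $\Lambda$. We take all masses and expectation values to
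be much smaller than $\Lambda$, and $M_s$ of order $\mu_s$.

The mesons $M^I$ with $I=3,4,5$ remain massless. Together with the three
$T$'s they form the three families. The down-type Yukawa couplings come
from the operators $TQ\bar Q^IH_d/M_*$, and require
$\Lambda/M_*\gtrsim10^{-2}$.

A symmetry keeps the messengers from mixing with the families. Assign
messenger number $+1$ to $M^{1,2}$ and $X_I$, and $-1$ to $B$, $S$ and
$Z_I$. Give every $\fivebar$ the usual baryon and lepton numbers of
$(d^c,L)$, and every $\five$ the opposite ones. Only $\det M$ violates these
three numbers, by $2$, $-1$ and $2$ respectively. Baryon number plus half
the messenger number is therefore conserved by (\ref{eq:W}), and so is
lepton number minus messenger number.

\subsection{Vacuum structure}

When the charged fields vanish, the $F$-terms of $X_k$ and $Z_k$ fix
\begin{equation}
 Z_2=-m_2,\qquad X_2=v\equiv M_sm_2/\mu_s,\qquad X_I=Z_I=0,
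\end{equation}
and these fields have masses of order $\mu_s$. The remaining antibaryon
$X_1$ appears linearly, with coefficient $f=\mu_sm_1\propto\Lambda^3$. It
breaks supersymmetry and is the only pseudo-modulus outside the standard
model. Define
\begin{equation}
 x=hX_1,\qquad a=hv,\qquad F=hf .
\end{equation}
The mass matrix connecting $(B,S)$ to $(M^1,M^2)$ is then (\ref{eq:M}), now
in a single copy and with $a$ and $b$ independent. Phase rotations of the
fields, together with an $R$ rotation, make $h,a,b,c,f$ positive. We write
\begin{equation}
 A_1=a^2+c^2,\qquad A_2=b^2+c^2,\qquad x_0=ab/c,\qquad q=ab-cx .
\end{equation}
The singular values $m_-\leq m_+$ of ${\cal M}$ satisfy $m_-m_+=|q|$.

From now on we assume
\begin{equation}
 ab\geq4c^2,\qquad F\leq\frac{(ab)^2}{10\sqrt{A_1A_2}},\qquad \mu_s\geq a .
 \label{eq:cond}
\end{equation}
We will show that the messengers then have no tachyon in the half-plane
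${\rm Re}\,x\leq x_0/2$. We will also show that the one-loop potential on
this half-plane takes its minimum at a real point $x_*$ with
\begin{equation}
 0<x_*<c\leq x_0/4 .
 \label{eq:xstar}
\end{equation}

\vspace{0.3cm}
{\it\large The one-loop potential}

\noindent
For each SU(5) component, the scalar mass matrix in the basis
$(M^1,M^2,B^*,S^*)$ is
\begin{equation}
 m_0^2=\begin{pmatrix}{\cal M}^\dagger{\cal M}&F\,ee^T\\
 F\,ee^T&{\cal M}{\cal M}^\dagger\end{pmatrix},\qquad
 e=\begin{pmatrix}1\\0\end{pmatrix}.
\end{equation}
The fermion masses are obtained by setting $F=0$. For $t\geq0$ define
\begin{align}
 D&=\det({\cal M}^\dagger{\cal M}+t)
 =t^2+t\,(|x|^2+a^2+b^2+c^2)+|q|^2,\label{eq:D}\\
 P&=(t+A_1)(t+A_2),\qquad \rho=F^2P/D^2 .
\end{align}
The $11$ entries of $({\cal M}^\dagger{\cal M}+t)^{-1}$ and
$({\cal M}{\cal M}^\dagger+t)^{-1}$ are $(t+A_1)/D$ and $(t+A_2)/D$. Since
the off-diagonal block has rank one,
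\begin{equation}
 \det(m_0^2+t)=D^2\,(1-\rho).
 \label{eq:det}
\end{equation}

The numbers $A_{1,2}$ are diagonal entries of Hermitian matrices with
eigenvalues $m_\pm^2$, so $m_-^2\leq A_{1,2}\leq m_+^2$. Using
$D=(t+m_-^2)(t+m_+^2)$, we see that $\rho$ is largest at $t=0$. In the
half-plane we have $|q|\geq ab/2$, and (\ref{eq:cond}) gives
\begin{equation}
 \rho\leq\frac{F^2A_1A_2}{|q|^4}\leq\frac{16}{100}<\frac16 .
 \label{eq:rho}
\end{equation}
Thus (\ref{eq:det}) does not vanish for any $t\geq0$, and $m_0^2$ is positive
definite. The one-loop potential, to all orders in $F$, is
\begin{equation}
 V_1(x)=\frac{5}{16\pi^2}\int_0^\infty t\,dt\,\log(1-\rho).
 \label{eq:V1}
\end{equation}
Its logarithmic divergence is independent of $x$ and renormalizes $f$.

\vspace{0.3cm}
{\it\large The meta-stable vacuum}

\noindent
By (\ref{eq:D}), $D$ increases with $|{\rm Im}\,x|$, and so does $V_1$. It is
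therefore enough to study real $x$, where
\begin{equation}
 V_1'(x)=\frac{5F^2}{4\pi^2}\int_0^\infty dt\,
 \frac{tP\,(tx-cq)}{D^3\,(1-\rho)} .
 \label{eq:Vp}
\end{equation}
This is negative for $x\leq0$. To obtain (\ref{eq:xstar}) we must show that
it is positive for $c\leq x\leq x_0/2$. Let $I_n=\int_0^\infty t^nP\,dt/D^3$.
By (\ref{eq:rho}), it suffices to prove
\begin{equation}
 xI_2>\tfrac65\,cq\,I_1\qquad(c\leq x\leq x_0/2).
 \label{eq:goal}
\end{equation}

Put $t=qe^\tau$, $C=\cosh\tau$, and
\begin{equation}
 r=\frac{x^2+a^2+b^2+c^2}{q},\qquad \sigma=\frac{A_1+A_2}{q},\qquad
 p=\frac{A_1A_2}{q^2}.
\end{equation}
Then $D=tq\,(2C+r)$ and $P=tq\,(e^\tau+\sigma+pe^{-\tau})$. Let
$\langle\cdots\rangle$ be the average over real $\tau$ with weight
$(2C+r)^{-3}$. The weight is even, so
\begin{equation}
 \frac{I_2}{qI_1}
 =\frac{\langle\cosh2\tau+\sigma C+p\rangle}{\langle(1+p)C+\sigma\rangle}.
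\end{equation}
The derivative of $\sinh\tau/(2C+r)^2$ is $(4+rC-2C^2)/(2C+r)^3$, and it
integrates to zero. Hence $\langle\cosh2\tau\rangle=rk+3$, where
$k=\langle C\rangle\geq1$. This gives
\begin{equation}
 \frac{I_2}{qI_1}=\frac{(r+\sigma)k+3+p}{(1+p)k+\sigma}.
 \label{eq:ratio}
\end{equation}

We need three elementary estimates on the interval. First, $x\geq c$
implies $r\geq\sigma$. Second, $xq$ increases up to $x_0/2$, so
\[
 xq\geq c\,(ab-c^2)\geq\tfrac34abc .
\]
Third, since $2ab\leq A_1+A_2$ and $c^2\leq ab/4$,
\[
 q^2+A_1A_2\leq2a^2b^2+c^2(A_1+A_2)\leq\tfrac54ab\,(A_1+A_2).
\]
The last two estimates combine to give
\begin{equation}
 2x\sigma\geq\tfrac65c\,(1+p).
 \label{eq:key}
\end{equation}
Using $r\geq\sigma$, we find
\begin{align}
 &x\big[(r+\sigma)k+3+p\big]-\tfrac65c\big[(1+p)k+\sigma\big]\nonumber\\
 &\quad\geq(k-1)\big[2x\sigma-\tfrac65c(1+p)\big]
 +\big[2x\sigma+x(3+p)-\tfrac65c(1+p+\sigma)\big].
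\end{align}
The first term is non-negative by (\ref{eq:key}). In the second, apply
$x\geq c$ to three fifths of $2x\sigma$ and (\ref{eq:key}) to the other two
fifths. This gives $2x\sigma\geq\frac65c\sigma+\frac{12}{25}c(1+p)$. Since
also $x(3+p)>c(1+p)$, the second term is positive. This proves
(\ref{eq:goal}), and with it (\ref{eq:xstar}). The minimum is isolated,
because $V_1$ is analytic and not constant on the real axis.

The argument also covers the KOO mass matrix for $m_z\leq\bar m/2$, along
the trace of their pseudo-modulus. For $m_z=\bar m/3$ they found
numerically a minimum at $0.1747\,\bar m$, in agreement with
(\ref{eq:xstar}).

We will mainly use the limit $b\ll c\ll a$, with $ab/c^2$ fixed. There is
then a heavy pair of mass $a$ and a light pair of mass $b-cx/a$. At the
leading order in $F$ and $b/c$, for $|x|$ of order $c$,
\begin{equation}
 V_1\simeq{\rm const}+\frac{5F^2}{16\pi^2a^2}
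 \Big(2|x|^2+c^2\log|x-x_0|^2\Big).
 \label{eq:Vlim}
\end{equation}
The two terms come from the heavy and the light pair. Both components of
$X_1$ have masses squared close to $m_X^2=10h^2F^2/(16\pi^2a^2)$.

The function (\ref{eq:Vlim}) has a local minimum whenever $x_0^2>2c^2$,
whereas we have $x_0^2\geq16c^2$. Running between the two messenger masses,
which is the leading higher-loop effect, would have to change the relative
coefficient by a factor of eight to remove it. Standard model interactions
also split the triplet and doublet parameters, but they leave the point
$X_1=vb/c$ common to both. If both sets satisfy (\ref{eq:cond}), the sign
argument applies to the sum of their potentials.

The unknown terms in the K\"ahler potential change $m_X^2$ by
$O(f^2/\Lambda^2)$ and add a tadpole of order $f^2v/\Lambda^2$. These effects
fall as a power of $\Lambda$ at fixed low energy masses, while $h$ falls
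only logarithmically. The vacuum is thus calculable in the same sense as
the ISS vacuum.

\vspace{0.3cm}
{\it\large Supersymmetric vacua and the life-time}

\noindent
Let $x_2=hX_2$. Supersymmetry is restored at
\begin{equation}
 x=\frac{bx_2}{c},\qquad M^2=-\frac bcM^1,\qquad S=-\frac{x_2}{c}B,\qquad
 hBM^1=-f,
\end{equation}
with small shifts of $X_2$ and $Z_2$. This is the instability near $x_0$
that Ref.~\cite{KS} requires. Instead of choosing a tunneling path, we
bound the action for all paths at once.

Consider the ball around our vacuum, in the space of all canonically
normalized fields, with radius
\begin{equation}
 R=\frac{ab}{4h\sqrt{A_2}} .
\end{equation}
We have $hR\leq a/4$ and $hR\leq x_0/4$. Inside the ball, therefore,
${\rm Re}\,x\leq x_0/2$ and $|x_2|\leq5a/4$. The determinant
$d=cx-bx_2$ satisfies
\[
 |d|\geq ab-cx_*-\sqrt{A_2}\,hR\geq ab/2 .
\]
Let $u=(\partial_BW,\partial_SW)$ and
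$w=(\partial_{M^1}W,\partial_{M^2}W)$. We drop $\det M$, whose relative effect
is of order $R^3/(\Lambda^2m_-)$. The tree-level potential obeys
\begin{equation}
 V\geq f^2-2F|B||M^1|+|u|^2+|w|^2+\mu_s^2\sum_I|X_I|^2 .
 \label{eq:Vtree}
\end{equation}
Define $u'=(u_1-hX_IM^I,\,u_2)$. Solving for the fields gives
\[
 M^1=(cu_1'-x_2u_2')/d,\qquad B=(cw_1-bw_2)/d .
\]
The Cauchy--Schwarz inequality and (\ref{eq:cond}) then imply
\begin{equation}
 2F|B||M^1|\leq\frac{10F\sqrt{A_1A_2}}{(ab)^2}\,|w||u'|
 \leq\tfrac12\big(|w|^2+|u'|^2\big).
\end{equation}
Since $hR\leq\mu_s/4$, we also have
$|u'|^2\leq\frac{17}{16}\big(|u|^2+\mu_s^2\sum_I|X_I|^2\big)$. The negative
term in (\ref{eq:Vtree}) thus cancels at most $17/32$ of the positive ones,
and $V\geq f^2$ throughout the ball.

Along $X_1$, the one-loop potential in the ball is smallest at $x_*$.
Relaxing the massive fields changes the energy only at higher loop order.
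The squark and slepton directions are lifted, as usual, by the soft masses
found below. Hence, in our approximation, the potential inside the ball is
not lower than the vacuum energy $V_*\simeq f^2$. Outside the ball we use
only $V\geq0$.

Let $\hat\phi=\min(|\phi-\phi_*|,R)$, where $\phi$ denotes all the fields
and $\phi_*$ their vacuum values. Then
$V-V_*\geq-V_*\hat\phi^4/R^4$ everywhere. Let $K$ be the kinetic part of
the action of a bounce~\cite{Coleman}. Stationarity under rescaling of the
coordinates gives
\[
 S_E=K/2=-\int(V-V_*).
\]
The sharp Sobolev inequality in four dimensions~\cite{Talenti} reads
$\big(\int(\partial\hat\phi)^2\big)^2\geq(32\pi^2/3)\int\hat\phi^4$. Since
$K\geq\int(\partial\hat\phi)^2$, we obtain
$K/2\leq3V_*K^2/(32\pi^2R^4)$, or
\begin{equation}
 S_E\geq\frac{8\pi^2R^4}{3V_*}
 =\frac{\pi^2}{96}\frac{(ab)^4}{h^2A_2^2F^2}
 \geq\frac{10}{h^2}\frac{A_1}{A_2}.
 \label{eq:SE}
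\end{equation}
Bounds of this type were obtained in Ref.~\cite{ST}. Because $\hat\phi$ is
constant outside the ball, no knowledge of the K\"ahler metric at large
fields is needed. A life-time longer than the age of the universe requires
$S_E$ to exceed several hundred. For $h\sim1$ this holds automatically when
$b\leq c\leq a/10$. In the rest of the region (\ref{eq:cond}) it is achieved
by lowering $F$.

\subsection{Gaugino and scalar masses}

Since $\det{\cal M}=c\,(x-x_0)$, Eq.~(\ref{eq:soft}) gives
\begin{equation}
 \Lambda_G=\frac{F}{x_0-x_*}=\frac{Fc}{q}.
\end{equation}
Here and below $q$ and $m_\pm$ are evaluated at $x_*$. The expansion
parameter for higher orders in $F$ is $\rho(t=0)$, which is less than $0.04$
at this point.

For the scalars we use
\[
 \int_\delta^{1/\delta}\frac{dt}{t}\log(t+m^2)
 =\tfrac12(\log m^2)^2-\log\delta\,\log m^2+{\rm const}
 \qquad(\delta\to0).
\]
Summed over $m_\pm$, the second term is proportional to $\log|q|^2$, which is
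harmonic in $x$. Differentiating (\ref{eq:D}) gives
$\partial_x\partial_{\bar x}\log D=tP/D^2$. Therefore
\begin{equation}
 \Lambda_S^2=F^2\int_0^\infty\frac{P}{D^2}\,dt>0 .
\end{equation}

Now take $\epsilon\equiv b/c\leq1$. From $A_1\leq m_+^2$ we have
\[
 \frac{P}{D^2}\leq\frac{A_2-m_-^2}{(t+m_-^2)^2(t+m_+^2)}
 +\frac{1}{(t+m_-^2)(t+m_+^2)} .
\]
Integrating, and using $z\log z/(z-1)\leq1+\log z$ for $z>1$, we find
\begin{equation}
 \frac{1}{N_{\rm eff}}\leq\frac{A_2}{c^2}
 +\frac{m_-^2}{c^2}\Big(1+\log\frac{m_+^2}{m_-^2}\Big).
\end{equation}
The last term increases with $m_-$, and $m_-=q/m_+\leq b$. Also
$m_+^2\leq a^2+3c^2\leq\frac{19}{16}a^2$. Hence
\begin{equation}
 \frac{1}{N_{\rm eff}}\leq1+\epsilon^2\Big(2.2+2\log\frac ab\Big).
 \label{eq:Neff}
\end{equation}
For $ab=4c^2$ and $\epsilon=0.1$, this gives $N_{\rm eff}>0.87$. As
$\epsilon\to0$ the bound tends to one. The gaugino masses are not
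suppressed, although there is only one copy of the matrix (\ref{eq:M}).

A chiral embedding has no messenger parity~\cite{DG}, so we must check the
hypercharge $D$-term. Shift $t$ by opposite amounts in the two diagonal
blocks of (\ref{eq:det}) and differentiate with respect to the shift. For
each component this gives
\begin{equation}
 \Delta\equiv\big\langle|M^1|^2+|M^2|^2-|B|^2-|S|^2\big\rangle
 =\frac{F^2(a^2-b^2)}{16\pi^2}\int_0^\infty\frac{t\,dt}{D^2(1-\rho)} .
\end{equation}
A scalar of hypercharge $Y$ receives
$\delta m^2=g'^2Y(\Delta_{\rm triplet}-\Delta_{\rm doublet})$. This vanishes
for SU(5)-symmetric parameters. It also vanishes for $a=b$, although no
symmetry enforces that equality.

For small $\epsilon$ neither cancellation is needed. We have
$\int t\,dt/D^2\leq[1+\log(m_+^2/m_-^2)]/m_+^4$ and
$F\leq\epsilon a\Lambda_G$, and the two $\Delta$'s have the same sign. The
most sensitive scalar is the right-handed slepton, for which
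\begin{equation}
 \frac{|\delta m^2|}{m_{\tilde e_R}^2}\lesssim\frac{2\pi}{\alpha_1}\,
 \epsilon^2\Big(1+\log\frac{m_+^2}{m_-^2}\Big).
 \label{eq:Dterm}
\end{equation}
For $ab=4c^2$ and $\alpha_1^{-1}\simeq50$, the right-hand side is $0.7$ at
$\epsilon=10^{-2}$, and it tends to zero with $\epsilon$. The actual effect is
smaller, since the large logarithm multiplies $(F/a)^2=(f/v)^2$, which is
common to triplets and doublets.

The composite families receive two further contributions. One comes from
the K\"ahler potential, and the other from the loop of $B$ and $X_I$:
\begin{equation}
 \delta m_{\fivebar}^2\sim\frac{f^2}{\Lambda^2},\qquad
 \delta m_{\fivebar}^2\sim\frac{h^2}{16\pi^2}\frac{F^2}{\mu_s^2}
 \log\frac{\mu_s^2}{a^2}.
 \label{eq:comp}
\end{equation}
Both decouple for large $\Lambda$ and $\mu_s$, leaving the flavor-blind
masses of gauge mediation.

\subsection{Mass spectrum and the Landau pole problem}

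Below $\Lambda$, the only charged fields beyond the minimal supersymmetric
standard model are the two messenger pairs. There is no charged
pseudo-modulus. Above $\Lambda$ there are four $\fivebar$'s in $Q$ and one
$\five$, in place of the usual three $\fivebar$'s. The index is therefore
\begin{equation}
 N(\mu_R)=\begin{cases}
 0,&\mu_R<m_-,\\
 1,&m_-<\mu_R<m_+,\\
 2,&m_+<\mu_R<\Lambda,\\
 1,&\Lambda<\mu_R<M_*.
 \end{cases}
 \label{eq:index}
\end{equation}
Take $M_*\geq M_{\rm GUT}$. Equation~(\ref{eq:run}) then gives
$\alpha_{\rm GUT}^{-1}\gtrsim16$ for every $m_-\geq10^5$~GeV, which is the
lowest messenger mass of interest in gauge mediation. The anomalous
dimension of $Q$ shifts this by less than about one unit.

The unified coupling even decreases between $M_{\rm GUT}$ and $M_*$. With
the Higgs fields ${\bf 24}+\five+\fivebar$ of minimal SU(5), its one-loop
coefficient is
\begin{equation}
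 -15+5+1+\tfrac92+2+\tfrac12=-2 ,
\end{equation}
where the last three terms come from $T$, $Q$ and $S$. With an index of
four, as for the smallest vector-like embedding, it would be $+1$.

As an example, take $h=1$, $\Lambda=2\times10^{15}$~GeV and
$M_*=M_{\rm GUT}$, so that $\mu_s\sim2\times10^{13}$~GeV. Choose
\begin{equation}
 a=4\times10^{11}~{\rm GeV},\quad c=10^9~{\rm GeV},\quad
 b=10^7~{\rm GeV},\quad F=2\times10^{15}~{\rm GeV}^2 .
\end{equation}
The conditions (\ref{eq:cond}) hold, and the formulas above give
\begin{gather}
 \Lambda_G\simeq5\times10^5~{\rm GeV},\qquad N_{\rm eff}>0.99,\qquad
 m_-\simeq10^7~{\rm GeV},\nonumber\\
 S_E>6\times10^6,\qquad \alpha_{\rm GUT}^{-1}\simeq19.5 .
\end{gather}
The pseudo-modulus has a mass of about $1.3$~TeV, to be compared with
$f/\Lambda=1$~GeV. The corrections (\ref{eq:comp}) are of order $10^{-4}$ of
the left-handed slepton masses squared.

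The messengers that dominate the soft masses are six orders of magnitude
lighter than in the calculable KOO model. The gravitino mass is
$f/(\sqrt3M_{\rm Pl})\simeq0.5$~MeV. For the same scalar masses, a messenger
mass of $10^{13}$~GeV in that model gives about $1$~GeV.

\section{Ultra-violet completions}

The antibaryon operators in (\ref{eq:Wel}) can be generated without any
field charged under the standard model. Let $J^{jk}$ be the SU(4) sextet in
$\bar Q^j\bar Q^k$. The invariant product of two sextets satisfies
$J^{jk}\cdot J^{lm}\propto\epsilon^{jklmn}\bar{\cal B}_n$. Define
\begin{equation}
 J_1=J^{13}+J^{24},\qquad J_2=J^{15}+J^{23},\qquad J_3=J^{45}.
\end{equation}
The products $J_2\cdot J_3$, $J_1\cdot J_3$, $J_1\cdot J_2$, $J_2\cdot J_2$ and
$J_1\cdot J_1$ are proportional to $\bar{\cal B}_1,\dots,\bar{\cal B}_5$, in
this order. Introduce neutral sextets $\Sigma_n$ and $\bar\Sigma_n$,
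$n=1,2,3$, with
\begin{align}
 W={}&\sum_n\bar\Sigma_n\cdot(J_n-M_*\Sigma_n)
 +m_1\Sigma_2\cdot\Sigma_3+(m_2+Z_2)\,\Sigma_1\cdot\Sigma_3\nonumber\\
 &+Z_3\,\Sigma_1\cdot\Sigma_2+Z_4\,\Sigma_2\cdot\Sigma_2
 +Z_5\,\Sigma_1\cdot\Sigma_1 .
\end{align}
The $\bar\Sigma_n$ equations set $\Sigma_n=J_n/M_*$. This reproduces the
antibaryon terms of (\ref{eq:Wel}) up to normalization, with no higher
terms. The determinant of the sextet mass matrix is independent of $Z_k$, so
$\Lambda$ is too. Each $J_n$ has a definite charge under a common phase
rotation of $\bar Q^1$ and $\bar Q^2$, so the conserved numbers of section~3
survive. The supersymmetry breaking scale is set by the small mass $m_1$,
which is about $100$~GeV in our example. It plays the role of the quark
mass in the ISS model.

The down-type Yukawa operators do need charged fields. They are generated
by three pairs $\Psi_I+\bar\Psi_I$ in $\five+\fivebar$, with
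\begin{equation}
 W=\Psi_I\,(Q\bar Q^I-M_*\bar\Psi_I)+y_{nI}\,T_n\bar\Psi_IH_d .
\end{equation}
The whole theory is then renormalizable, and its index above $M_*$ is four.
For $M_*\geq M_{\rm GUT}$ these fields do not affect the running below the
unification scale. If instead $M_*$ and $\Lambda$ are lowered, the index
still never exceeds four. Equation~(\ref{eq:run}) then gives
$\alpha_{\rm GUT}^{-1}>7$ for every $m_-\geq10^5$~GeV and every $\Lambda$.

\section{Can the index be smaller?}

We close by showing that (\ref{eq:index}) is optimal in a natural class.
Consider an SU, SO or Sp gauge theory with quarks in the defining
representation, of dimension $n$. Assume that the number of flavors does
not exceed the upper end of the infrared-free range~\cite{dual}. Let SU(5)
be embedded non-trivially in the flavor group, and allow any elementary
fields in complete SU(5) multiplets. We require that some composite is
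neutral under SU(5), so that it can be the goldstino multiplet. We also
require that the three $\ten$'s are elementary.

First, $n\geq4$. The infrared-free range allows at most four flavors for
SU(3), and for SO($n$) with $n\leq5$. This is too few to contain SU(5). For
SU(2) it allows six doublets. These must be $\five+{\bf 1}$ or its conjugate,
and the composites are $\ten+\five$ or their conjugates, with no singlet.

Normalize the Dynkin index and the anomaly so that both equal one for a
$\five$. The only non-trivial representations of index at most three are
$\five$, $\ten$ and their conjugates, all with anomaly $\pm1$. Let
$\ell_Q\geq n\geq4$ be the total index of the quarks. Let $\ell_e$ be that of
the elementary fields other than the three $\ten$'s and the Higgs fields.
Above the confinement scale,
\begin{equation}
 N=\tfrac12(\ell_Q+\ell_e-3).
\end{equation}
If $\ell_Q+\ell_e=4$, the fields counted are four $\five$'s or four
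$\fivebar$'s. Their anomaly $\pm4$ cannot cancel that of the three $\ten$'s.
Therefore
\begin{equation}
 N\geq1 .
\end{equation}
Equality requires $\ell_Q+\ell_e=5$ with total anomaly $-3$. This forces
$n=4$, quarks containing a single $\fivebar$, and one elementary $\five$,
which is the charged matter of our model.

Composite families are necessary to come near this value. Suppose that all
three families are elementary and $N<4$. The remaining fields then have
vanishing anomaly and total index at most seven. The quarks contain a
single $\five$ or $\fivebar$, with anomaly $\pm n$. The other fields have
index at most $7-n\leq3$, and cannot cancel it. Thus $N\geq4$ for elementary
families, the value reached in Ref.~\cite{CT}.

Below the confinement scale, two messenger pairs are needed if their loops
are to stabilize the pseudo-modulus at one loop. With one pair of mass
$m(x)$, linear in $x$, the potential is (\ref{eq:V1}) with $\rho$ proportional
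to $(t+|m(x)|^2)^{-2}$. It increases monotonically with $|m(x)|$, and has no
minimum in the region free of tachyons.

Some features of the KOO model remain. The small parameters $y_{1,2}$ and
$m_{1,2}/\Lambda$ are protected by non-renormalization but are not
explained. The superpotential is not generic. In particular, a term $X_1^2$,
which the completion of section~4 does not produce, must be absent or
small. In our example the heavy messenger pair and the confinement scale
are still high, because we suppressed the $D$-term by a hierarchy. We have
not addressed the Higgsino mass or the selection of the vacuum in the
early universe.

\end{document}
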